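\documentclass[3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tent}{T^{p,2}_m}
\newcommand{\pol}{\mathcal P_{m-1}}
\newcommand{\test}{\mathscr C_c^\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jap}{\langle\cdot\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}
\title{Tent space well-posedness for rough parabolic systems\\ from Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zato\'n's well-posedness theorem for systems $\partial_tu=(-1)^{m+1}\mathrm{div}_mA\nabla^mu$ with bounded measurable complex coefficients and initial data in $L^p$ or $BMO$. The proof rests on the energy identity multiplied by a small power of $t$, whose error term is absorbed by Hardy's inequality. This one estimate yields uniqueness in all the solution classes, the uniform $L^p$ boundedness of the propagators, and the pointwise control needed for tent space bounds below $p=2$. The range of exponents comes out explicitly, and the G{\aa}rding inequality suffices throughout.
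\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

\subsection{Setup and main result}
Fix positive integers $n,m,N$. For $\C^N$-valued functions on $\R^n$ write $D=\nabla^m=(\partial^\alpha)_{|\alpha|=m}$, and let $D^*=(-1)^m\mathrm{div}_m$ be the formal adjoint. We consider
\begin{equation}\label{eq:pde}
\partial_tu+D^*A(t,x)Du=0\qquad\text{on }\R^{n+1}_+=(0,\infty)\times\R^n .
\end{equation}
The complex matrix $A$ is measurable, its operator norm is at most $\Lambda$ almost everywhere, and for some $\lambda>0$ and almost every $t$ it satisfies the G{\aa}rding inequality
\begin{equation}\label{eq:garding}
\re\la A(t)D\phi,D\phi\ra\ge\lambda\|D\phi\|_2^2\qquad(\phi\in H^m(\R^n)).
\end{equation}
A \emph{solution} always means a global weak solution, that is, a function $u\in L^2_{loc}(0,\infty;H^m_{loc}(\R^n))$ satisfying \eqref{eq:pde} in the sense of distributions. As in \cite{Z20}, the Cauchy problem is called \emph{well-posed} for a pair of seminormed spaces $(Y,X)$ when three conditions are met.
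\begin{enumerate}[label=\upshape(W\arabic*)]
\item If $u\in X$ is a solution, then $u(t)$ has a limit in $L^1_{loc}(\R^n)$ as $t\to0$, called its trace.
\item Each $f\in Y$ is the trace of exactly one solution $u\in X$.
\item This solution obeys $\|u\|_X\le C\|f\|_Y$.
\end{enumerate}
Define $\delta_0\in(0,\frac12]$ and $p_0\in[1,2)$ by
\begin{equation}\label{eq:p0}
\delta_0\coloneqq\frac{\lambda}{\lambda+\Lambda},\qquad \frac1{p_0}\coloneqq\min\Big\{1,\ \frac12+\frac mn\,\delta_0\Big\},
\end{equation}
and let a prime denote the conjugate exponent. The tent spaces $\tent$ are recalled in Section~\ref{sec:tent}.

\begin{theorem}\label{thm:main}
The Cauchy problem for \eqref{eq:pde} is well-posed in each of the following cases.
\begin{enumerate}[label=\upshape(\roman*)]
\item $p\in(p_0,p_0')$, $Y=L^p(\R^n)$ and $X=L^\infty(0,\infty;L^p(\R^n))$. Here the solution lies in $\mathscr C_0([0,\infty);L^p(\R^n))$.
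\item $p\in(p_0,\infty)$, $Y=L^p(\R^n)$ and $X=\{u\in\mathscr D'(\R^{n+1}_+)\mid Du\in\tent\}$.
\item $Y=BMO(\R^n)$ and $X=\{u\in\mathscr D'(\R^{n+1}_+)\mid Du\in T^{\infty,2}_m\}$.
\end{enumerate}
\end{theorem}

With $\varepsilon=2-p_0$ this contains the main theorem of Zato\'n \cite[Theorem 1]{Z20}. There $\varepsilon$ is not explicit, and (ii) is obtained for $p<2$ only when $A$ is pointwise elliptic.

\subsection{Previous results on non-autonomous Cauchy problems}
The $L^2$ theory is due to Lions, see \cite{DL92}. Auscher, Monniaux and Portal \cite{AMP19} developed the $L^p$ theory for $m=1$, based on off-diagonal estimates for the propagators and an interior representation formula. Zato\'n \cite{Z20} extended these tools to all orders and proved Theorem~\ref{thm:main} in the form just described. In that proof, traces are identified through polynomial Campanato spaces. The $L^p$ bounds near $p=2$ come from the method of \cite{ABES19}, which uses half-order time derivatives, complex interpolation and \v{S}ne\u{\i}berg's theorem, together with reverse H\"older inequalities.

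The closest later work is that of Hou \cite{H25}, who treats $m=1$ with data in Hardy--Sobolev spaces. It contains a simpler proof of Zato\'n's uniqueness results and relaxes the pointwise ellipticity condition. It also gives well-posedness with a weight $t^\delta$ in time for some small $\delta>0$. Its tools are singular integrals on tent spaces, $L^p$--$L^q$ off-diagonal bounds and the representation formula of \cite{AMP19}. Auscher, Hou, Lorist and Ros\'en \cite{AHLR26} reach a wider scale of tent spaces by form domination and \v{S}ne\u{\i}berg's theorem. For autonomous second order systems, explicit ranges of $p$ were found by B\"ohnlein and Egert \cite{BE23} using Stein interpolation.

\subsection{Ansatz}
Suppose that $v'+\mathcal B(t)v=0$ in a Gelfand triple $V\subseteq L^2\subseteq V'$, with $\mathcal B$ bounded and coercive, and let $v(0)=0$ for the moment. Multiplying the energy identity by $t^\delta$ bounds $\int t^\delta\|v\|_V^2\,dt$ by a multiple of $\delta\int t^{\delta-1}\|v\|_2^2\,dt$. On the other hand, pairing $v(t)=-\int_0^t\mathcal Bv$ with $v(t)$ gives
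\[
\|v(t)\|_2^2\lesssim\|v(t)\|_V\int_0^t\|v\|_V\,ds .
\]
By Hardy's inequality the second integral is therefore controlled by the first, and the factor $\delta$ allows us to absorb it. Hence $v=0$. If instead $v(0)\in L^q$ with $q$ slightly below $2$, the same computation bounds $\|v(1)\|_2$ by $\|v(0)\|_q$. We apply this to a solution of \eqref{eq:pde} multiplied by a polynomial weight in $x$.

This estimate, Lemma~\ref{lem:hardy}, replaces the representation formula, the reverse H\"older inequalities, \v{S}ne\u{\i}berg's theorem and the singular integrals on tent spaces. We know of no reference for it in this form. The other devices are familiar. Conjugation by a weight goes back to Gaffney and Davies \cite{D95}, and smoothing through a Gagliardo--Nirenberg inequality to Nash \cite{Na58}. The Carleson measure estimate and the sawtooth argument are those of Fefferman and Stein \cite{FS72}, used for parabolic systems in \cite{AMP19,Z20}. The duality argument for the propagators is also taken from \cite{AMP19,Z20}. Our identification of the trace is a variant of Calder\'on's reproducing formula; see \cite{AH24} for related trace theorems.

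\subsection{The tent space well-posedness}
Let $\pol$ be the space of polynomials of degree less than $m$. Put $Y_p=L^p(\R^n)$ for $p<\infty$ and $Y_\infty=BMO(\R^n)$. For $f\in Y_p$ we denote by $u_f$ the solution with trace $f$ constructed in Sections~\ref{sec:energy} and~\ref{sec:existence}. The proof also describes all tent space solutions, as in \cite[Theorem 2]{Z20}.

\begin{theorem}\label{thm:rep}
Let $p\in(p_0,\infty]$. The solutions with $Du\in\tent$ are exactly the functions $u=u_f+P$ with $f\in Y_p$ and $P\in\pol$, and $\|Du\|_{\tent}\sim\|f\|_{Y_p}$. The pair $(f,P)$ is unique, up to an additive constant if $p=\infty$.
\end{theorem}

The case $p=\infty$ is Zato\'n's Carleson measure characterization of $BMO$.

\subsection{Uniform boundedness of propagators}
Let $\Gamma(t,s)$ be the operator on $L^2(\R^n)$ that takes a datum at time $s$ to the energy solution at time $t$.

\begin{theorem}\label{thm:ubc}
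If $p\in(p_0,p_0')$, then $\sup_{0\le s\le t}\|\Gamma(t,s)\|_{\mathscr L(L^p)}<\infty$.
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{sec:review} states the classical facts that we use. Section~\ref{sec:apriori} contains the key estimate and a uniqueness result that covers every class in Theorem~\ref{thm:main}. Traces are identified in Section~\ref{sec:traces}, and Theorem~\ref{thm:ubc} is proved in Section~\ref{sec:energy}. Section~\ref{sec:existence} provides existence, and Section~\ref{sec:final} concludes.

\subsection{Remarks}
No result of \cite{AMP19,H25,Z20} enters the proofs. We do not claim that $p_0$ is optimal. The further results of \cite{Z20} on H\"older regularity in time, on non-tangential classes, and on exponents for which boundedness of the propagators has to be assumed are not revisited.

\section{Review}\label{sec:review}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $\la\cdot,\cdot\ra$ for the $L^2$ inner product and its extensions. Further, $\la x\ra=(1+|x|^2)^{1/2}$, $B_r=B(0,r)$ and $\Phi_r=r^{-n}\Phi(\cdot/r)$. We set $\mathcal M_qf=(\mathcal M|f|^q)^{1/q}$, where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator. Let
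\[
\theta_p\coloneqq\frac nm\max\Big\{\frac1p-\frac12,\,0\Big\},\qquad\text{so that }\theta_p<\delta_0\text{ for }p>p_0 .
\]
Unless indicated otherwise, implicit constants depend only on $\lambda,\Lambda,n,m,N$ and the exponents involved. If $u$ is a solution, then $(t,y)\mapsto u(r^{2m}t,x+ry)$ solves an equation with the same $\lambda$ and $\Lambda$. We refer to this as \emph{scaling}.

\subsection{Sobolev and Lions spaces}
Let $V=H^m(\R^n)$ with $\|\phi\|_V^2=\|\phi\|_2^2+\|D\phi\|_2^2$, and let $V'$ be its antidual. We use two results of Lions \cite[Chap.\ XVIII]{DL92}.

First, functions $v,w\in L^2(t_0,t_1;V)$ with derivatives in $L^2(t_0,t_1;V')$ belong to $\mathscr C([t_0,t_1];L^2)$, and $\la v,w\ra$ is absolutely continuous and obeys the product rule. In particular, every solution lies in $\mathscr C((0,\infty);L^2_{loc})$ and
\begin{equation}\label{eq:weak}
\la u(t)-u(s),\phi\ra=-\int_s^t\la ADu,D\phi\ra\,d\tau\qquad(0<s<t,\ \phi\in\test(\R^n)).
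\end{equation}
Second, let $\mathcal B(t)\colon V\to V'$ be weakly measurable in $t$, with
\begin{equation}\label{eq:form}
\|\mathcal B(t)\|\le\Lambda',\qquad\re\la\mathcal B(t)\phi,\phi\ra\ge\lambda'\|\phi\|_V^2\qquad(\phi\in V)
\end{equation}
for some $\lambda'>0$. Then for each $g\in L^2$ there is a unique $v\in L^2(0,\infty;V)\cap\mathscr C([0,\infty);L^2)$ with $v'+\mathcal Bv=0$ and $v(0)=g$. It satisfies $2\lambda'\int_0^\infty\|v\|_V^2\,dt\le\|g\|_2^2$.

We need two cases of the Gagliardo--Nirenberg inequality \cite{Ni59}:
\begin{align}
\|\phi\|_{q'}&\lesssim\|\phi\|_2^{1-\theta_q}\|\phi\|_V^{\theta_q}&&(1<q<2,\ \theta_q<1),\label{eq:GN1}\\
\|\phi\|_{H^{m-1}(B_s)}&\lesssim\|\phi\|_{H^m(B_s)}^{1-\gamma}\|\phi\|_{L^1(B_s)}^{\gamma}&&\Big(1\le s\le2,\ \gamma=\frac2{2m+n}\Big).\label{eq:GN2}
\end{align}
Hardy's inequality \cite[Appendix A.4]{S70} states that for $\delta<1$ and $g\ge0$,
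\begin{equation}\label{eq:hardy}
\int_0^Tt^\delta\Big(\frac1t\int_0^tg\,ds\Big)^2dt\le\Big(\frac2{1-\delta}\Big)^2\int_0^Tt^\delta g^2\,dt .
\end{equation}

\subsection{Tent spaces}\label{sec:tent}
For measurable $F$ on $\R^{n+1}_+$ let
\[
\mathcal SF(z)^2=\int_0^\infty\fint_{B(z,t^{1/2m})}|F|^2\,dy\,dt,\qquad
\mathcal CF(z)^2=\sup_{B(x,r)\ni z}\int_0^{r^{2m}}\fint_{B(x,r)}|F|^2\,dy\,dt .
\]
The norm of $\tent$ is $\|\mathcal SF\|_p$ if $p<\infty$ and $\|\mathcal CF\|_\infty$ if $p=\infty$. Note that $T^{2,2}_m=L^2(\R^{n+1}_+)$. After the substitution $t=r^{2m}$, Theorems 1--3 of Coifman, Meyer and Stein \cite{CMS85} give
\begin{align}
\iint|F||G|\,dy\,dt&\lesssim\|F\|_{\tent}\|G\|_{T^{p',2}_m}&&(1<p\le\infty),\label{eq:dual}\\
\|\mathcal SF\|_p&\lesssim\|\mathcal CF\|_p&&(2<p<\infty).\label{eq:SC}
\end{align}
If $\Phi$ is a Schwartz function with $\int\Phi=0$, the classical bound for the Lusin area integral reads
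\begin{equation}\label{eq:lusin}
\big\|t^{-1/2}\,\Phi_{t^{1/2m}}*\phi\big\|_{T^{s,2}_m}\lesssim_\Phi\|\phi\|_s\qquad(1<s<\infty).
\end{equation}
It holds for $s=1$ with the norm of the Hardy space $\mathcal H^1$ on the right, and $(\mathcal H^1)'=BMO$. See \cite{FS72} and \cite[Chaps.\ I, III, IV]{S93}.

Finally, let $E\subseteq\R^n$ be closed and non-empty, and let $d=\dist(\cdot,E)$. By \cite[Chap.\ VI, Theorems 1 and 2]{S70}, $\R^n\setminus E$ is a union of \emph{Whitney cubes} $Q$ with disjoint interiors and $\diam Q\le\dist(Q,E)\le4\diam Q$. There is also a \emph{regularized distance} $\tilde d$, smooth off $E$, with $cd\le\tilde d\le d$ and $|\nabla^j\tilde d|\lesssim_j d^{1-j}$. The constants do not depend on $E$.

\section{A priori energy estimates}\label{sec:apriori}

\subsection{Local estimates}
Let $u$ be a solution and $0<t_0<t_1$. Let $0\le\chi\le1$ be smooth on $[t_0,t_1]\times\R^n$. Suppose that, for a continuous function $h(t)>0$ and sets $\Sigma_t\subseteq\R^n$,
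\[
|\partial_t\chi|\lesssim h^{-2m}\mathbf 1_{\Sigma_t},\qquad|\nabla^j\chi|\lesssim h^{-j}\mathbf 1_{\Sigma_t}\quad(1\le j\le m).
\]
If $\chi$ has bounded support or $u\in L^2(t_0,t_1;V)$, then
\begin{equation}\label{eq:cutoff}
\|(\chi u)(t_1)\|_2^2+2\lambda\int_{t_0}^{t_1}\|D(\chi u)\|_2^2\,dt\le\|(\chi u)(t_0)\|_2^2
+C\sum_{k\le m,\ l<m}\int_{t_0}^{t_1}\!\!\int_{\Sigma_t}h^{k+l-2m}|\nabla^ku||\nabla^lu|\,dy\,dt .
\end{equation}
Indeed, $\frac d{dt}\|\chi u\|_2^2=2\int\chi\,\partial_t\chi\,|u|^2\,dy-2\re\la ADu,D(\chi^2u)\ra$. Expand $\la ADu,D(\chi^2u)\ra$ and $\la AD(\chi u),D(\chi u)\ra$ by the Leibniz rule. The terms in which no derivative falls on $\chi$ coincide, and every other term is bounded by the sum in \eqref{eq:cutoff}. Now apply \eqref{eq:garding} to $\chi u$.

A standard iteration turns \eqref{eq:cutoff} into a Caccioppoli inequality with an $L^1$ norm on the right.

\begin{lemma}\label{lem:cacc}
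If $u$ is a solution, $x\in\R^n$, $r>0$ and $\tau=r^{2m}$, then
\[
\sum_{k\le m}r^{2k}\fint_{2\tau}^{4\tau}\fint_{B(x,r)}|\nabla^ku|^2\,dy\,dt\lesssim\fint_\tau^{4\tau}\Big(\fint_{B(x,2r)}|u|\,dy\Big)^2dt .
\]
\end{lemma}

\begin{proof}
By scaling and linearity we may assume $x=0$, $r=1$ and $\int_1^4\|u\|_{L^1(B_2)}^2\,dt=1$. For $s\in[1,2]$ put $I(s)=\int_{3-s}^4\|u\|_{H^m(B_s)}^2\,dt$, which is finite. Given $1\le s<s'\le2$, use \eqref{eq:cutoff} with $h=s'-s$ and a cut-off that equals $1$ on $(3-s,4)\times B_s$ and vanishes for $t\le3-s'$ and for $|y|\ge s'$. Together with \eqref{eq:GN2} and H\"older's inequality, this gives
\[
I(s)\lesssim h^{-2m}\int_{3-s'}^4\|u\|_{H^m(B_{s'})}\|u\|_{H^{m-1}(B_{s'})}\,dt\lesssim h^{-2m}I(s')^\beta,\qquad\beta=1-\frac\gamma2<1 .
\]
Iterating along $s_j=2-2^{-j}$ yields $I(1)\le I(2)^{\beta^J}\prod_{j<J}(C4^{mj})^{\beta^j}$. Letting $J\to\infty$, we obtain $I(1)\lesssim1$.
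\end{proof}

\subsection{The estimate with a weight in time}

\begin{lemma}\label{lem:hardy}
Let $\mathcal B$ satisfy \eqref{eq:form} and let $0\le\theta<\delta<\lambda'/(\lambda'+\Lambda')$. Suppose that $v'+\mathcal Bv=0$ on $(0,T)$ and that
\[
\mathcal E\coloneqq\int_0^Tt^\delta\|v\|_V^2\,dt<\infty .
\]
Then $v\in W^{1,1}(0,T;V')$. If $|\la v(0),\phi\ra|\le G\|\phi\|_2^{1-\theta}\|\phi\|_V^\theta$ for all $\phi\in V$, then
\[
T^\delta\|v(T)\|_2^2+\mathcal E\le C(\lambda',\Lambda',\delta,\theta)\,T^{\delta-\theta}G^2 .
\]
\end{lemma}

\begin{proof}
Since $\delta<1$, we have $v\in L^1(0,T;V)$. Thus $v\in W^{1,1}(0,T;V')$ and $v(t)=v(0)-\int_0^t\mathcal Bv\,ds$. Pair this with $v(t)$. For almost every $t$ and any $\eta\in(0,1)$, Young's inequality gives
\begin{align*}
\|v(t)\|_2^2&\le G\|v(t)\|_2^{1-\theta}\|v(t)\|_V^\theta+\Lambda'\|v(t)\|_V\int_0^t\|v\|_V\,ds\\
&\le\frac{G^2t^{-\theta}}{4\eta}+\eta\|v(t)\|_2^2+\eta t\|v(t)\|_V^2+\Lambda'\|v(t)\|_V\int_0^t\|v\|_V\,ds .
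\end{align*}
Move $\eta\|v(t)\|_2^2$ to the left, multiply by $t^{\delta-1}$ and integrate. By Cauchy--Schwarz and \eqref{eq:hardy}, the quantity $J\coloneqq\int_0^Tt^{\delta-1}\|v\|_2^2\,dt$ satisfies
\begin{equation}\label{eq:J}
(1-\eta)J\le\frac{T^{\delta-\theta}G^2}{4\eta(\delta-\theta)}+\Big(\eta+\frac{2\Lambda'}{1-\delta}\Big)\mathcal E .
\end{equation}
In particular $J<\infty$, so $t_j^\delta\|v(t_j)\|_2^2\to0$ along some sequence $t_j\to0$. Integrating
\[
\frac d{dt}\big(t^\delta\|v\|_2^2\big)=\delta t^{\delta-1}\|v\|_2^2-2t^\delta\re\la\mathcal Bv,v\ra
\]
over $(t_j,T)$ and letting $j\to\infty$, we find
\[
T^\delta\|v(T)\|_2^2+2\lambda'\mathcal E\le\delta J .
\]
Insert \eqref{eq:J}. The assumption on $\delta$ says that $2\delta\Lambda'/(1-\delta)<2\lambda'$, so for small $\eta$ the multiple of $\mathcal E$ on the right is absorbed by the left.
\end{proof}

To apply the lemma to \eqref{eq:pde}, fix $a\ge0$ and $\delta\in(0,\delta_0)$, and let $\rho(x)=\la x/R\ra^{-a}$ with $R\ge1$. Since $|\nabla^j\rho^{\pm1}|\lesssim_aR^{-1}\rho^{\pm1}$ for $1\le j\le m$, we have
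\[
D(\rho^{\pm1}\phi)=\rho^{\pm1}(D\phi+E_\pm\phi),\qquad\|E_\pm\phi\|_2\lesssim_aR^{-1}\|\phi\|_V .
\]
Hence $u$ satisfies \eqref{eq:pde} if and only if
\begin{equation}\label{eq:conj}
v=e^{-\lambda t}\rho u\quad\text{satisfies}\quad v'+\mathcal Bv=0,\qquad\text{where }\ \la\mathcal Bv,\phi\ra\coloneqq\la A(Dv+E_-v),D\phi+E_+\phi\ra+\lambda\la v,\phi\ra .
\end{equation}
As $\lambda\le\Lambda$, the bounds \eqref{eq:form} hold with $\lambda'=\lambda-C_a/R$ and $\Lambda'=\Lambda+C_a/R$. We always choose $R=R(a,\delta)$ so large that $\delta<\lambda'/(\lambda'+\Lambda')$. Then $\rho\sim\jap^{-a}$.

\subsection{Tempered solutions}

\begin{definition}
A solution $u$ is \emph{tempered} if there are $a\ge0$ and $\delta\in(0,\delta_0)$ such that
\[
\int_0^Tt^\delta\|\jap^{-a}Du\|_2^2\,dt<\infty\qquad\text{for all }T<\infty .
\]
\end{definition}

The condition persists when $a$ or $\delta$ is increased. Tempered solutions therefore form a vector space, which contains $\pol$. The notion is invariant under scaling.

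\begin{proposition}\label{prop:unique}
A tempered solution $u$ extends to a continuous map $[0,\infty)\to\mathscr S'(\R^n)$, and
\begin{equation}\label{eq:pairing}
\la u(0),w(0)\ra-\la u(T),w(T)\ra=\int_0^T\big(\la ADu,Dw\ra-\la u,\partial_tw\ra\big)\,dt\qquad(w\in\mathscr C^1([0,T];\mathscr S)).
\end{equation}
If $u(0)=0$, then $u=0$.
\end{proposition}

\begin{proof}
Fix a real $\psi\in\test(B_1)$ with $\int\psi=1$. For $K\ge1$ and scalar $g\in H^1(B_K)$, Poincar\'e's inequality bounds both $\|g-\fint_{B_K}g\|_{L^2(B_K)}$ and $|\la g,\psi\ra-\fint_{B_K}g|$ by $CK\|\nabla g\|_{L^2(B_K)}$. Thus
\[
\|g\|_{L^2(B_K)}\lesssim K^{1+n/2}\big(\|\nabla g\|_{L^2(B_K)}+|\la g,\psi\ra|\big).
\]
Apply this successively to the components of $\nabla^{m-1}u(t),\dots,u(t)$, and sum over $K=2^j$. With $b=m(1+n/2)+1$ we get
\[
\|\jap^{-a-b}u(t)\|_V\lesssim_a\|\jap^{-a}Du(t)\|_2+\sum_{|\alpha|<m}\Big|\int u(t)\,\partial^\alpha\psi\,dx\Big| .
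\]
The last sum is bounded on $(0,T)$, by \eqref{eq:weak} and because $Du\in L^1((0,T)\times B_1)$. So, after replacing $a$ by $a+b$, the function $v$ in \eqref{eq:conj} satisfies $\int_0^Tt^\delta\|v\|_V^2\,dt<\infty$.

By Lemma~\ref{lem:hardy}, $v\in W^{1,1}(0,T;V')$. This gives the continuity in $\mathscr S'$, and pairing $v$ with $e^{\lambda t}\rho^{-1}w\in\mathscr C^1([0,T];V)$ gives \eqref{eq:pairing}. If $u(0)=0$, the lemma applies with $G=0$ and shows that $v=0$.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $p\in(p_0,\infty]$. A solution with $u\in L^\infty(0,\infty;L^p)$ or $Du\in\tent$ is tempered.
\end{lemma}

\begin{proof}
Here constants may depend on $u$ and $T$. For $\tau=r^{2m}\le T$ put $g(x)^2=\int_{2\tau}^{4\tau}\fint_{B(x,r)}|Du|^2\,dy\,dt$. By Fubini's theorem, $\int_{2\tau}^{4\tau}\|\jap^{-n}Du\|_2^2\,dt\lesssim\|\jap^{-n}g\|_2^2$. It suffices to show
\begin{equation}\label{eq:dyadic}
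\|\jap^{-n}g\|_2^2\lesssim\tau^{-\theta_p},
\end{equation}
for we can then take $\delta\in(\theta_p,\delta_0)$ and sum over dyadic $\tau$.

Let $u\in L^\infty(0,\infty;L^p)$ and $k=|B_2|^{-1}\mathbf 1_{B_2}$. Lemma~\ref{lem:cacc} gives $g^2\lesssim\fint_\tau^{4\tau}(k_r*|u(t)|)^2\,dt$. By Young's convolution inequality if $p<2$, and by H\"older's inequality if $p\ge2$,
\[
\|\jap^{-n}(k_r*|u(t)|)\|_2^2\lesssim\tau^{-\theta_p}\|u(t)\|_p^2 .
\]
This proves \eqref{eq:dyadic}.

Now let $Du\in\tent$. We have $g\lesssim\mathcal C(Du)$, and $g(x)\lesssim\mathcal S(Du)(z)$ whenever $|z-x|<(2^{1/2m}-1)r$. Hence $\|g\|_p\lesssim1$ and $\|g\|_\infty\lesssim r^{-n/p}$. For $p\ge2$, H\"older's inequality gives \eqref{eq:dyadic}. For $p<2$ we have $\|g\|_2^2\le\|g\|_\infty^{2-p}\|g\|_p^p\lesssim\tau^{-\theta_p}$.
\end{proof}

\section{Traces of tent space solutions}\label{sec:traces}

\begin{proposition}\label{prop:trace}
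Let $p\in(p_0,\infty]$ and let $u$ be a solution with $Du\in\tent$. Then $u(0)=f+P$ with $P\in\pol$ and $\|f\|_{Y_p}\lesssim\|Du\|_{\tent}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:classes}, Proposition~\ref{prop:unique} applies to $u$. Let $L_0=D^*D$. Then $e^{-tL_0}\phi=k_{t^{1/2m}}*\phi$, where $k$ is the Schwartz function with $\hat k(\xi)=\exp(-\sum_{|\alpha|=m}\xi^{2\alpha})$. Thus $De^{-tL_0}\phi=t^{-1/2}(Dk)_{t^{1/2m}}*\phi$, and $\int Dk=0$. By \eqref{eq:dual} and \eqref{eq:lusin},
\[
\phi\mapsto\int_0^\infty\la(I+A)Du,De^{-tL_0}\phi\ra\,dt
\]
is a bounded functional on $L^{p'}$, or on $\mathcal H^1$ if $p=\infty$. It is therefore represented by some $f\in Y_p$ with $\|f\|_{Y_p}\lesssim\|Du\|_{\tent}$.

Take $\phi=D^*\psi$ with $\psi\in\test(\R^n)$, and use \eqref{eq:pairing} with $w=e^{-tL_0}\phi$. Since $-\la u,\partial_tw\ra=\la Du,Dw\ra$, the right-hand side of \eqref{eq:pairing} tends to $\la f,\phi\ra$ as $T\to\infty$. Consequently
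\[
\la u(0)-f,D^*\psi\ra=\lim_{T\to\infty}\la u(T),w(T)\ra=\lim_{T\to\infty}\fint_T^{2T}\la Du,e^{-tL_0}\psi\ra\,dt .
\]
Let $r=T^{1/2m}\ge1$. For $T<t<2T$ we have $|e^{-tL_0}\psi(y)|\lesssim_\psi r^{-n}\la y/r\ra^{-n-1}$. So the function $G=T^{-1}\mathbf 1_{(T,2T)}(t)\,e^{-tL_0}\psi$ satisfies
\[
\mathcal SG(x)\lesssim_\psi T^{-1/2}r^{-n}\la x/r\ra^{-n-1},\qquad\|G\|_{T^{p',2}_m}\lesssim_\psi T^{-1/2}.
\]
By \eqref{eq:dual} the limit above is zero. Hence $D(u(0)-f)=0$, which means $u(0)-f\in\pol$.
\end{proof}

\section{Energy solutions and the propagators}\label{sec:energy}

Suppose that $\jap^{-a}f\in L^2$ for some $a\ge0$. Solve \eqref{eq:conj} with $v(0)=\rho f$ by Lions' theorem, and put $u_f=e^{\lambda t}\rho^{-1}v$. This is a tempered solution in $\mathscr C([0,\infty);L^2_{loc})$ with $u_f(0)=f$. By Proposition~\ref{prop:unique} it is the only tempered solution with this trace. Hence it does not depend on the choice of $\rho$, it is linear in $f$, it commutes with scaling, and $u_P=P$ for $P\in\pol$.

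For $f\in L^2$ we may take $\rho=1$. Then $u_f$ belongs to $\mathscr C([0,\infty);L^2)$ and to $L^2(0,T;V)$ for all $T$, and
\begin{equation}\label{eq:energy}
\|u_f(T)\|_2^2+2\lambda\int_0^T\|Du_f\|_2^2\,dt\le\|f\|_2^2 .
\end{equation}
We set $\Gamma(t,0)f=u_f(t)$. The propagator $\Gamma(t,s)$ is the operator $\Gamma(t-s,0)$ for the coefficients $A(s+\cdot,\cdot)$.

For $1\le q\le2$ define the averages
\[
\mathcal A_qf(x,r)\coloneqq\Big(\int_{\R^n}\la y\ra^{-(n+1)q}|f(x+ry)|^q\,dy\Big)^{1/q}.
\]
Summing over dyadic annuli shows that $\mathcal A_qf(x,r)\lesssim\mathcal M_qf(z)$ for every $z\in B(x,r)$.

\begin{proposition}\label{prop:pointwise}
Let $x\in\R^n$ and $r>0$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\jap^{-n-1}f\in L^2$, then
\[
\int_0^{r^{2m}}\fint_{B(x,r)}|Du_f|^2\,dy\,dt\lesssim\mathcal A_2f(x,r)^2 .
\]
\item Let $f\in\test(\R^n)$, $q\in(p_0,2)$ and $\kappa\in(0,1)$. With $U\coloneqq\sum_{k\le m}t^{k/m}|\nabla^ku_f|^2$,
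\[
\fint_{B(x,r)}|u_f(r^{2m},y)|^2\,dy+\int_{(\kappa r)^{2m}}^{r^{2m}}\fint_{B(x,r)}U\,\frac{dy\,dt}t\lesssim_\kappa\mathcal A_qf(x,r)^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By scaling, assume $x=0$ and $r=1$. Use \eqref{eq:conj} with $a=n+1$. Part (i) follows from Lions' bound $2\lambda'\int_0^1\|v\|_V^2\,dt\le\|\rho f\|_2^2$. For (ii), choose $\delta\in(\theta_q,\delta_0)$. By \eqref{eq:GN1},
\[
|\la v(0),\phi\ra|\le\|\rho f\|_q\|\phi\|_{q'}\lesssim\mathcal A_qf(0,1)\,\|\phi\|_2^{1-\theta_q}\|\phi\|_V^{\theta_q}.
\]
Lemma~\ref{lem:hardy} gives $\|v(1)\|_2^2+\int_0^1t^\delta\|v\|_V^2\,dt\lesssim\mathcal A_qf(0,1)^2$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ubc}]
It suffices to treat $s=0$ and $f\in\test(\R^n)$. The case $p=2$ is \eqref{eq:energy}. Let $q\in(p_0,2)$ and $r=t^{1/2m}$. For $1\le p\le2$, H\"older's inequality and Proposition~\ref{prop:pointwise}(ii) give
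\[
\|u_f(t)\|_p^p=\int_{\R^n}\fint_{B(x,r)}|u_f(t,y)|^p\,dy\,dx\lesssim\|\mathcal A_qf(\cdot,r)\|_p^p .
\]
Clearly $\|\mathcal A_qf(\cdot,r)\|_q\lesssim\|f\|_q$ and $\|\mathcal A_qf(\cdot,r)\|_\infty\le r^{-n/q}\|f\|_q$. Taking $p=q$ and $p=2$, we obtain
\begin{equation}\label{eq:decay}
\|u_f(t)\|_q\lesssim\|f\|_q,\qquad\|u_f(t)\|_2^2\lesssim t^{-\theta_q}\|f\|_q^2 .
\end{equation}
This settles $p\in(p_0,2)$.

Let $p\in(2,p_0')$, $T>0$ and $\phi\in\test(\R^n)$. Let $w$ be the energy solution with trace $\phi$ for the coefficients $A(T-t,x)^*$, extended by $\lambda I$ for $t>T$. These have the same constants $\lambda,\Lambda$. By the product rule, $\la u_f(t),w(T-t)\ra$ is constant on $[0,T]$. Applying \eqref{eq:decay} to $w$ with $q=p'$, we get $|\la u_f(T),\phi\ra|=|\la f,w(T)\ra|\lesssim\|f\|_p\|\phi\|_{p'}$.
\end{proof}

\section{Existence of weak solutions for rough initial data}\label{sec:existence}

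\subsection{Initial data in $L^p$ with $p\ge2$ or in $BMO$}

\begin{proposition}\label{prop:big}
If $p\in[2,\infty]$ and $f\in Y_p$, then $\jap^{-n-1}f\in L^2$ and $\|Du_f\|_{\tent}\lesssim\|f\|_{Y_p}$.
\end{proposition}

\begin{proof}
For $p<\infty$ the first assertion is H\"older's inequality, and for $p=2$ the second is \eqref{eq:energy}. For $2<p<\infty$, Proposition~\ref{prop:pointwise}(i) gives $\mathcal C(Du_f)\lesssim\mathcal M_2f$, and we conclude by \eqref{eq:SC} and the maximal theorem.

Let $f\in BMO$, and let $c$ be its mean over $B(x,r)$. By the John--Nirenberg inequality, $\fint_{B(x,2^jr)}|f-c|^2\lesssim(1+j)^2\|f\|_{BMO}^2$ for $j\ge0$. Hence $\mathcal A_2(f-c)(x,r)\lesssim\|f\|_{BMO}$, and in particular $\jap^{-n-1}f\in L^2$. Since $Du_f=Du_{f-c}$, Proposition~\ref{prop:pointwise}(i) finishes the proof.
\end{proof}

\subsection{Initial data in $L^p$ with $p$ near $2$}

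\begin{lemma}\label{lem:small}
If $p\in(p_0,2)$ and $f\in\test(\R^n)$, then $\|Du_f\|_{\tent}\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
Write $u=u_f$, fix $q\in(p_0,p)$ and put $g=\mathcal M_qf$. For $\sigma>0$ the set $O=\{g>\sigma\}$ is open and has finite measure. Let $E=\R^n\setminus O$, and let $d$ and $\tilde d$ be as in Section~\ref{sec:tent}. Take a smooth $\eta\colon\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and set
\[
h=t^{1/2m},\qquad\chi(t,y)=\eta\big(\tilde d(y)/h\big),\qquad\Sigma_t=\{y\mid h\le\tilde d(y)\le2h\}.
\]
These are admissible in \eqref{eq:cutoff}, where the integrand of the error term is at most $U/t$. We have $\chi=1$ on the open set $\{d(y)<h\}$. Also $(\chi u)(t)\to\mathbf 1_Ef$ in $L^2$ as $t\to0$. By Fubini's theorem and \eqref{eq:cutoff} with $t_0\to0$ and $t_1\to\infty$,
\[
\int_E\mathcal S(Du)^2\,dx\le\iint_{d(y)<h}|Du|^2\,dy\,dt\le\int_0^\infty\|D(\chi u)\|_2^2\,dt\lesssim\int_E|f|^2\,dx+\int_0^\infty\!\!\int_{\Sigma_t}U\,\frac{dy\,dt}t .
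\]

To estimate the last term, note that $\Sigma_t\subseteq O$. Let $Q$ be a Whitney cube of $O$ and $r=6\diam Q$. There is $x\in E$ with $Q\subseteq B(x,r)$. If $Q$ meets $\Sigma_t$, then $\kappa r\le h\le r$ with $\kappa=c/12$. By Proposition~\ref{prop:pointwise}(ii),
\[
\int_0^\infty\!\!\int_{\Sigma_t\cap Q}U\,\frac{dy\,dt}t\lesssim r^n\mathcal A_qf(x,r)^2\lesssim|Q|\,g(x)^2\le\sigma^2|Q| .
\]
Summing over $Q$ bounds the last term by $C\sigma^2|O|$. Since $|f|\le g$, Chebyshev's inequality now gives
\[
|\{\mathcal S(Du)>\sigma\}|\le|O|+\sigma^{-2}\int_E\mathcal S(Du)^2\,dx\lesssim|\{g>\sigma\}|+\sigma^{-2}\int_{\{g\le\sigma\}}g^2\,dx .
\]
Integrate against $\sigma^{p-1}d\sigma$. As $q<p<2$, we obtain $\|\mathcal S(Du)\|_p\lesssim\|g\|_p\lesssim\|f\|_p$.
\end{proof}

\begin{proposition}\label{prop:near}
Let $p\in(p_0,p_0')$ and $f\in L^p$. There is a solution $u\in\mathscr C_0([0,\infty);L^p)$ with $u(0)=f$ and
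\[
\sup_{t\ge0}\|u(t)\|_p+\|Du\|_{\tent}\lesssim\|f\|_p .
\]
\end{proposition}

\begin{proof}
Let first $f\in\test(\R^n)$. The estimate for $u_f$ is contained in Theorem~\ref{thm:ubc}, Proposition~\ref{prop:big} and Lemma~\ref{lem:small}. By \eqref{eq:decay}, $u_f\in\mathscr C_0([0,\infty);L^2)$. If $p\ne2$, choose $s\in(p_0,p_0')$ such that $p$ lies strictly between $2$ and $s$. Since $u_f(t)$ is bounded in $L^s$, H\"older's inequality gives $u_f\in\mathscr C_0([0,\infty);L^p)$.

In general, take test functions $f_j\to f$ in $L^p$. The solutions $u_{f_j}$ form a Cauchy sequence in $\mathscr C_0([0,\infty);L^p)$, and therefore in $L^2_{loc}(0,\infty;H^m_{loc})$ by Lemma~\ref{lem:cacc}. The limit is a solution, and it inherits the estimate by Fatou's lemma.
\end{proof}

This solution is tempered by Lemma~\ref{lem:classes}. By Proposition~\ref{prop:unique} it agrees with $u_f$ whenever the latter has already been defined, and we denote it by $u_f$ in all cases. Thus for every $p\in(p_0,\infty]$ and $f\in Y_p$ we have a tempered solution $u_f$ with
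\begin{equation}\label{eq:summary}
u_f(t)\to f\ \text{ in }L^1_{loc}(\R^n)\text{ as }t\to0,\qquad\|Du_f\|_{\tent}\lesssim\|f\|_{Y_p}.
\end{equation}

\section{Uniqueness results and tent space well-posedness}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
By \eqref{eq:summary}, each $u_f+P$ is a solution whose $m$-th gradient lies in $\tent$. Conversely, let $u$ be such a solution, and write $u(0)=f+P$ as in Proposition~\ref{prop:trace}. Then $u-u_f-P$ is tempered and vanishes at $t=0$, so $u=u_f+P$ by Proposition~\ref{prop:unique}. Moreover,
\[
\|f\|_{Y_p}\lesssim\|Du\|_{\tent}=\|Du_f\|_{\tent}\lesssim\|f\|_{Y_p}.
\]
The decomposition is unique as stated, because a polynomial in $L^p$ with $p<\infty$ is zero and a polynomial in $BMO$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and (W3) follow from Proposition~\ref{prop:near} in case (i), and from \eqref{eq:summary} in cases (ii) and (iii). In all cases, solutions in $X$ are tempered by Lemma~\ref{lem:classes}. Two of them with the same trace have the same value in $\mathscr S'$ at $t=0$, so they coincide by Proposition~\ref{prop:unique}. This proves (W2).

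It remains to check (W1). In cases (ii) and (iii), Theorem~\ref{thm:rep} gives $u=u_f+P$, which has the trace $f+P$ by \eqref{eq:summary}. In case (i), the functions $u(t)$ are essentially bounded in $L^p$ and converge to $u(0)$ in $\mathscr S'$. Since $p>1$, it follows that $f\coloneqq u(0)\in L^p$. By Proposition~\ref{prop:unique} we have $u=u_f$, and this function belongs to $\mathscr C_0([0,\infty);L^p)$.
\end{proof}

\end{document}
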